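# The exact threshold in the local form-subordination theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mityagin and Siegl showed that a perturbation with $|b(\psi_j,\psi_k)|\le\omega_j\omega_k$ preserves the Riesz basis property when $\omega$ is asymptotically negligible compared with the spectral gaps. We replace their sufficient condition by a necessary and sufficient one, for arbitrary gaps and weights. We also obtain Riesz bases with parentheses without any gap condition. A companion criterion reaches the critical class $L^{d/2}$ of complex potentials on spheres and for the harmonic oscillator.

## 1. Setting and known results

Let $A\ge0$ be self-adjoint in a separable Hilbert space $\mathcal H$, with form $a$ on $\mathcal V=\operatorname{Dom}A^{1/2}$. We use the triple $\mathcal V\subset\mathcal H\subset\mathcal V^*$ and regard $R(z)=(z-A)^{-1}$ also as a map $\mathcal V^*\to\mathcal V$. For a form $b$ of $a$-bound zero, $T$ denotes the m-sectorial operator associated with $a+b$.

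In the *local setting*, $A=\sum_k\mu_k\Pi_k$, where $\mu_1<\mu_2<\dots\to\infty$ and the eigenprojections $\Pi_k\neq 0$ have arbitrary rank. A *weight* is a sequence $\omega_k>0$ with
$$\sum_k\frac{\omega_k^2}{1+\mu_k}<\infty .\tag{1}$$
This condition is necessary for the rank-one matrix $(\omega_j\omega_k)$ to define a bounded form on $\mathcal V$. Let $\mathcal B(\omega)$ be the set of bounded forms on $\mathcal V$ with
$$|b(\Pi_jf,\Pi_kg)|\le\omega_j\omega_k\|\Pi_jf\|\,\|\Pi_kg\|\qquad\text{for all } j,k.$$
Put
$$p_\omega(f)=\sum_k\omega_k\|\Pi_kf\|,\qquad S(z)=\sum_k\frac{\omega_k^2}{|z-\mu_k|}.$$
Then $b\in\mathcal B(\omega)$ means that $|b(f,g)|\le p_\omega(f)p_\omega(g)$. By Cauchy–Schwarz,
$$p_\omega(f)^2\le S(t)\,\big\||A-t|^{1/2}f\big\|^2,\qquad t\in\mathbb R\setminus\operatorname{spec}A.\tag{2}$$
Since $S(t)\to0$ as $t\to-\infty$, every such $b$ has $a$-bound zero.

**Previous results.**

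* The source paper [1] assumes eventually simple eigenvalues, $\mu_{k+1}-\mu_k\ge\kappa k^{\gamma-1}$, $\omega_k=Ck^{-\alpha}$ and $2\alpha+\gamma>1$. It proves that the root system of $T$ contains a Riesz basis.
* Adduci–Mityagin [2] and Shkalikov [3] treat local conditions on $\|B\psi_k\|$ for operator perturbations $B$. The survey [3] also treats forms, and bases with parentheses under non-condensation conditions on the spectrum. Motovilov–Shkalikov [4] treat spectral bands under global subordination.
* The strongest results I know for $\mathcal B(\omega)$ are in two later papers of Mityagin and Siegl [5]. They remove power decay, monotonicity and restrictions on multiplicity. They prove the Riesz property of the spectral projections when
$$s_n:=\frac{\omega_n^2}{r_n}+\sum_{k\ne n}\frac{\omega_k^2}{|\mu_n-\mu_k|}\longrightarrow0,\qquad r_n=\tfrac12\min_{k\neq n}|\mu_k-\mu_n|.\tag{3}$$
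Their applications include the sphere and the harmonic oscillator with $V\in L^r$, $d/2<r<\infty$.

I describe [2]–[5] from memory. No proof below depends on them.

## 2. New results

Define
$$\theta_n=\min_{\mu_n<t<\mu_{n+1}}S(t),\qquad\Theta(\omega)=\limsup_{n\to\infty}\theta_n .$$

**Theorem A (exact criterion).** Let $A$ have compact resolvent and eventually simple eigenvalues, and let $\omega$ be a weight. The following are equivalent.

1. $\Theta(\omega)<1$.
2. For every weight $\tilde\omega$ with $\tilde\omega_k/\omega_k\to1$ and every $b\in\mathcal B(\tilde\omega)$, the root system of $T$ contains a Riesz basis.
3. The same holds with "Schauder basis" in place of "Riesz basis".

If $\Theta(\omega)>1$, there is a counterexample to the basis property in $\mathcal B(\omega)$ itself.

Thus the critical constant in the condition $|b(\psi_j,\psi_k)|\le M\omega_j\omega_k$ is exactly $M=1/\Theta(\omega)$.

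The hypotheses of [1] and [5] both force $\Theta=0$. For [1] this is its Lemma 4.4. For (3), evaluating $S$ at the midpoint of the gap gives $\theta_n\le s_n+s_{n+1}$.

*Example.* Let $\mu_k=k$ and $N_i=2^{2^i}$. Put $\omega_k^2=c/\log N_i$ for $N_i\le k\le2N_i$, and $\omega_k^2=2^{-k}$ otherwise. Harmonic sums give $\Theta=2c$, approached at the centres of the blocks. Condition (3) fails for every $c>0$. Theorem A gives a Riesz basis for $c<1/2$ and a counterexample for $c>1/2$.

Sufficiency follows from a more general theorem, which covers two types of seminorm $p$ on $\mathcal V$.

* **(L)** In the local setting, $p=p_\omega$. Put $\rho(z)=S(z)$.
* **(H)** $A\ge0$ is arbitrary and $p(f)=\|Gf\|$, where $G$ maps $\mathcal V$ linearly into a Hilbert space and $\|Gf\|^2$ has $a$-bound zero. Put $M(z)=GR(z)G^*$ and $\rho(z)=\|M(z)\|$.

**Theorem B.** Let $p$ be of type (L) or (H), and let $|b(f,g)|\le p(f)p(g)$. Suppose that $0<q<1$ and that real numbers $t_1<t_2<\dots\to\infty$ outside $\operatorname{spec}A$ satisfy
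$$\rho(t_n+iy)\le q\qquad(n\ge1,\ y\in\mathbb R).\tag{4}$$
Then the lines $\operatorname{Re}z=t_n$ avoid $\operatorname{spec}T$. Let $P_n$ and $E_n$ be the Riesz projections of $T$ and $A$ for the regions
$$\Sigma_0=\{\operatorname{Re}z<t_1\},\qquad\Sigma_n=\{t_n<\operatorname{Re}z<t_{n+1}\}.$$
There is a bounded, boundedly invertible $W$ with $P_n=WE_nW^{-1}$ for all $n\ge0$.

In case (L), condition (4) says simply that $S(t_n)\le q$. A strip may contain any number of eigenvalues, of any multiplicities.

**Theorem C (no gap condition).** In the local setting let $N(t)=\#\{k:\mu_k\le t\}$, and suppose that
$$\sum_{j\ge1}\frac1{\log(2+N(2^j))}=\infty.$$
This holds, for instance, if $\mu_k\ge ck^\gamma$ eventually for some $c,\gamma>0$. Then for **every** weight $\omega$ there is a sequence $(t_n)$ for which the conclusion of Theorem B holds for all $b\in\mathcal B(\omega)$. In particular, if $A$ has compact resolvent, $T$ has a Riesz basis with parentheses consisting of root vectors.

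**Theorem D (critical potentials).** Let $d\ge3$, and let $A$ be $-\Delta$ on $\mathbb S^d$ or $-\Delta+|x|^2$ on $\mathbb R^d$. Let $V=V_1+V_2$ be complex, with $V_1\in L^{d/2}$ and $\|V_2\|_\infty<1$. Then the conclusion of Theorem B holds for the form sum $A+V$, with $(t_n)$ the midpoints of all sufficiently high spectral gaps of $A$.

This covers $V\in L^r$ for $d/2\le r<\infty$, including the endpoint absent from [5].

## 3. Reduction of Theorem B to one estimate

Define $B:\mathcal V\to\mathcal V^*$ by $\langle Bf,g\rangle=b(f,g)$. Let $Y\subset\mathcal V^*$ be the Banach space with norm $p_*(\phi)=\sup_{p(g)\le1}|\langle\phi,g\rangle|$.

In case (L), $p_*(\phi)=\sup_k\|\Pi_k\phi\|/\omega_k$. In case (H), the unit ball of $Y$ is $\{G^*h:\|h\|\le1\}$. In both cases, therefore,
$$p_*(Bf)\le p(f),\qquad p(R(z)\phi)\le\rho(z)p_*(\phi).$$

**The resolvent.** Let $z\notin\operatorname{spec}A$ and $\rho(z)<1$. Then $BR(z)$ is a strict contraction of $Y$. Put $\mathcal T(z)=(I-BR(z))^{-1}B$. We have
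$$p_*(\mathcal T(z)f)\le\frac{p(f)}{1-\rho(z)},\qquad (z-T)^{-1}=R(z)+R(z)\mathcal T(z)R(z).\tag{5}$$
Indeed, for $f\in\mathcal H$ the vector $u=Rf+R\mathcal TRf\in\mathcal V$ satisfies $(z-A-B)u=f$. Hence $u\in\operatorname{Dom}T$ and $(z-T)u=f$. If $(z-T)u=0$, then $u=RBu$, which gives successively $p(u)=0$, $Bu=0$ and $u=0$.

For two such points $z,w$, the identity for a difference of inverses gives
$$\mathcal T(z)-\mathcal T(w)=\mathcal T(z)\big(R(z)-R(w)\big)\mathcal T(w).\tag{6}$$

**The projections.** By (4), (5) and sectoriality, each set $\operatorname{spec}T\cap\Sigma_n$ is compact. So the $P_n$ are defined, and $P_nP_m=\delta_{nm}P_n$.

Replacing $b$ by $sb$, $0\le s\le1$, preserves the hypotheses. The resulting operators form a holomorphic family of type (B) with a common sector [6, VII.4], so their projections are norm continuous in $s$. Hence $\operatorname{rank}P_n=\operatorname{rank}E_n$.

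Put $Q_n=\sum_{m<n}P_m$ and $F_n=\sum_{m<n}E_m$. Sectoriality gives $z(z-T)^{-1}f\to f$ as $z\to\infty$ in $\operatorname{Re}z\le t_n$, and likewise for $A$. The difference of the resolvents applied to $f$ is therefore $o(1/|z|)$ there. Integrating around large half-discs gives, with $z=t_n+iy$,
$$\langle(Q_n-F_n)f,g\rangle=\lim_{L\to\infty}\frac1{2\pi}\int_{-L}^L\langle\mathcal T(z)R(z)f,R(\bar z)g\rangle\,dy.\tag{7}$$

**Lemma.** Theorem B follows from the estimate
$$\sum_n|\langle P_nf,g\rangle|\le C\|f\|\|g\|\qquad(f,g\in\mathcal H).\tag{8}$$

*Proof.* This is the classical criterion for unconditional bases of subspaces (see [3]), together with a proof of completeness.

If $f,g$ have $A$-spectral support in $[0,\Lambda]$ and $t_n>\Lambda$, the integrand in (7) is $O(|z-\Lambda|^{-2})$, uniformly in $n$. So (7) tends to zero as $n\to\infty$. By (8) the $Q_n$ are uniformly bounded, and therefore $Q_n\to I$ weakly.

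Estimate (8) also gives $\|\sum_{n\le N}\pm P_n\|\le C$. Averaging over signs yields $\sum\|P_nf\|^2\le C^2\|f\|^2$, and the same for $P_n^*$. Consequently
$$\|f\|^2=\sum_n\langle P_nf,P_n^*f\rangle\le C\|f\|\Big(\sum_n\|P_nf\|^2\Big)^{1/2}.$$
Thus $f\mapsto(P_nf)_n$ is bounded and bounded below as a map into $\bigoplus_n\operatorname{Ran}P_n$. Its range contains all finite sequences, so it is onto. Identifying each $\operatorname{Ran}P_n$ unitarily with $\operatorname{Ran}E_n$ gives $W^{-1}$. ∎

## 4. Proof of (8) in case (L)

The Schur test in Step 3 follows [1]. Step 2 uses a cancellation that avoids a logarithmic loss. Step 4 is a Lyapunov argument with an indefinite form, in the tradition of M. G. Krein, and it allows every $q<1$.

**Step 1: uniform bounds.** Let $t=t_n$. By Cauchy–Schwarz,
$$\int_{\mathbb R}p(R(t+iy)f)^2dy\le S(t)\sum_k\|\Pi_kf\|^2\int_{\mathbb R}\frac{|t-\mu_k|\,dy}{(t-\mu_k)^2+y^2}\le\pi q\|f\|^2.$$
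By (5) and (7), $\|Q_n-F_n\|\le q/(2(1-q))$. Since $P_n=Q_{n+1}-Q_n$, with $Q_0=0$, we get
$$\|P_n\|\le(1-q)^{-1}.\tag{9}$$

**Step 2: matrix entries.** Fix $t=t_n$, indices $j\ne k$, and unit vectors $e\in\operatorname{Ran}\Pi_j$, $e'\in\operatorname{Ran}\Pi_k$. Put $h(y)=\langle\mathcal T(t+iy)e,e'\rangle$.

By (5), $|h|\le\omega_j\omega_k/(1-q)$. By (6), for $y>0$,
$$|h(y)-h(-y)|\le\frac{\omega_j\omega_k}{(1-q)^2}\sum_l\frac{2y\,\omega_l^2}{(t-\mu_l)^2+y^2}.$$
Therefore
$$\int_0^\infty|h(y)-h(-y)|\,\frac{dy}y\le\frac{\pi q\,\omega_j\omega_k}{(1-q)^2}.$$
For real $\delta\ne0$,
$$\int_{-L}^L\frac{h(y)\,dy}{\delta+iy}=\int_{-L}^L\frac{\delta\,h(y)\,dy}{\delta^2+y^2}-i\int_0^L\frac{y\,(h(y)-h(-y))}{\delta^2+y^2}\,dy.$$
By the two preceding bounds, this has modulus at most $\pi\omega_j\omega_k/(1-q)^2$, uniformly in $\delta$ and $L$.

For $f=e$ and $g=e'$, the integrand in (7) equals
$$\frac{h(y)}{\mu_j-\mu_k}\Big(\frac1{z-\mu_j}-\frac1{z-\mu_k}\Big).$$
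Since $\Pi_kF_n\Pi_j=0$, we obtain
$$\|\Pi_kQ_n\Pi_j\|\le\frac{\omega_j\omega_k}{(1-q)^2|\mu_j-\mu_k|}.\tag{10}$$
Twice this bound holds with $P_n$ in place of $Q_n$.

**Step 3: Schur test.** Put $m_{kj}=\omega_j\omega_k/|\mu_j-\mu_k|$ if $\mu_j$ and $\mu_k$ lie in different regions $\Sigma_n$, and $m_{kj}=0$ otherwise. For $\mu_k\in\Sigma_n$,
$$\sum_jm_{kj}\omega_j\le\omega_k\big(S(t_n)+S(t_{n+1})\big)\le2q\,\omega_k,$$
where $S(t_n)$ is omitted if $n=0$. The matrix is symmetric, so its norm on $\ell^2$ is at most $2q$. By (10),
$$\sum_n\|E_nP_n(I-E_n)f\|^2\le\frac4{(1-q)^4}\sum_k\Big(\sum_jm_{kj}\|\Pi_jf\|\Big)^2\le\frac{16q^2}{(1-q)^4}\|f\|^2.$$
Estimating the terms $E_nP_nE_nf$ by (9), we get
$$\Big(\sum_n\|E_nP_nf\|^2\Big)^{1/2}\le\frac4{(1-q)^2}\|f\|.\tag{11}$$

**Step 4: an angle estimate.** We claim that
$$\|u\|^2\le\frac{1+q}{1-q}\|E_nu\|^2\qquad(u\in\operatorname{Ran}P_n).\tag{12}$$
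Write $u_-=F_nu$, $u_0=E_nu$ and $u_+=(I-F_{n+1})u$.

Take $t=t_{n+1}$ and $J=(I-F_{n+1})-qF_{n+1}$. Then $J(A-t)\ge q|A-t|$ and $p(Jv)\le p(v)$. By (2), every $v\in\operatorname{Dom}T$ satisfies
$$\operatorname{Re}\langle(T-t)v,Jv\rangle\ge q\big\||A-t|^{1/2}v\big\|^2-p(v)^2\ge0.$$
The restriction $T_n$ of $T$ to $\operatorname{Ran}P_n$ is bounded, with spectrum in $\Sigma_n$. Hence $v(s)=e^{s(T_n-t)}u\to0$ as $s\to+\infty$. By the last inequality, $\langle Jv(s),v(s)\rangle$ is nondecreasing. Thus $\langle Ju,u\rangle\le0$, that is,
$$\|u_+\|^2\le q(\|u_-\|^2+\|u_0\|^2).$$

For $n\geq1$, repeat the argument with $t=t_n$, $J=q(I-F_n)-F_n$ and $s\to-\infty$. Now $\langle Ju,u\rangle\ge0$, that is,
$$\|u_-\|^2\le q(\|u_0\|^2+\|u_+\|^2).$$
For $n=0$ this is trivial. Adding the two inequalities proves (12).

**Conclusion.** By (11) and (12),
$$\sum_n\|P_nf\|^2\le32(1-q)^{-5}\|f\|^2.$$
The adjoint form satisfies the same hypotheses, so the same bound holds for $P_n^*$. Since $\langle P_nf,g\rangle=\langle P_nf,P_n^*g\rangle$, estimate (8) follows with $C=32(1-q)^{-5}$. ∎

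## 5. Proof of (8) in case (H)

This part adapts Kato's smoothness method [7] to contours that cross the real axis. The auxiliary dissipative operator is a device familiar from Naboko's functional model.

**Step 1: closing the contours.** For nonreal $z$, the resolvent identity and $M(\bar z)=M(z)^*$ give
$$\|GR(z)\|^2=\frac{\|M(z)-M(\bar z)\|}{2|\operatorname{Im}z|}\le\frac{\rho(z)}{|\operatorname{Im}z|},\tag{13}$$
where $GR(z)$ acts on $\mathcal H$. For $w\notin\operatorname{spec}A$,
$$M(w)-M(z)=(z-w)\,GR(z)\,[I+(z-w)R(w)]\,R(z)G^*.$$
Hence
$$\rho(w)\le\rho(z)\left[1+\frac{|z-w|}{|\operatorname{Im}z|}\Big(1+\frac{|z-w|}{\operatorname{dist}(w,\operatorname{spec}A)}\Big)\right].\tag{14}$$

Choose $K$ with $q':=q(1+K^{-1}+K^{-2})<1$, and put $\ell_n=t_{n+1}-t_n$ for $n\ge1$. Taking $z=t_n+i\operatorname{Im}w$ in (14) shows that $\rho(w)\le q'$ whenever $w\in\overline{\Sigma_n}$ and $|\operatorname{Im}w|\ge K\ell_n$.

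Let $\Gamma_n$ be the boundary of $[t_n,t_{n+1}]\times[-K\ell_n,K\ell_n]$. It encloses $\operatorname{spec}T\cap\Sigma_n$, and $\rho\le q'$ on it. By (5),
$$|\langle(P_n-E_n)f,g\rangle|\le\frac1{2\pi(1-q')}\int_{\Gamma_n}\|GR(z)f\|\,\|GR(\bar z)g\|\,|dz|.$$
The contours are symmetric under conjugation, and $P_0$ is bounded. So (8) follows by Cauchy–Schwarz once we prove
$$\sum_{n\ge1}\int_{\Gamma_n}\|GR(z)f\|^2|dz|\le C\|f\|^2.\tag{15}$$

**Step 2: a Hardy-space function.** Let $D$ be the m-sectorial operator of the form $a(u,v)-i\langle Gu,Gv\rangle$. Its numerical range and spectrum lie in the closed lower half-plane, so $U(s)=e^{-isD}$ is a contraction semigroup. For $f\in\operatorname{Dom}D$,
$$\frac d{ds}\|U(s)f\|^2=-2\|GU(s)f\|^2,\qquad\text{so}\qquad\int_0^\infty\|GU(s)f\|^2ds\le\tfrac12\|f\|^2.$$
By Plancherel's theorem,
$$\Phi(z)=G(z-D)^{-1}f=-i\int_0^\infty e^{izs}GU(s)f\,ds$$
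belongs to the vector-valued space $H^2(\mathbb C_+)$, with squared norm at most $\pi\|f\|^2$.

Applying $GR(z)$ to $(z-A+iG^*G)(z-D)^{-1}f=f$ gives
$$GR(z)f=(I+iM(z))\Phi(z).$$
Thus $\|GR(z)f\|\le2\|\Phi(z)\|$ on $\Gamma_n\cap\mathbb C_+$.

**Step 3: Carleson embedding.** Let $\nu$ be the sum of the arc-length measures on the curves $\Gamma_n\cap\mathbb C_+$, and consider a square $I\times(0,|I|]$. Rectangles with base inside $I$ contribute at most $(2K+1)|I|$ to its measure. At most two other rectangles meet it, and each contributes at most $3|I|$. So $\nu$ is a Carleson measure.

Carleson's embedding theorem [8, Ch. II], applied coordinatewise, gives $\int\|\Phi\|^2d\nu\le C\|\Phi\|_{H^2}^2$. This bounds the part of (15) in $\mathbb C_+$ for $f\in\operatorname{Dom}D$, and by density for all $f$. For the lower half-plane use $a(u,v)+i\langle Gu,Gv\rangle$.

This proves (15) and completes the proof of Theorem B. ∎

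## 6. Proof of Theorem A

**1 ⇒ 2.** Any finite set of terms contributes $o(1)$ to $S(t)$ as $t\to\infty$. Hence $\Theta(\tilde\omega)=\Theta(\omega)<1$. Apply Theorem B to $\tilde\omega$, with one minimizing point in each sufficiently high gap.

Then $P_0$ has finite rank and all other $P_n$ have rank one. A Jordan basis of $\operatorname{Ran}P_0$, together with a unit vector from each remaining $\operatorname{Ran}P_n$, is a Riesz basis of root vectors.

**2 ⇒ 3** is immediate.

**3 ⇒ 1.** Suppose that $\Theta\ge1$. We construct blocks that nearly have a Jordan chain, extending the $2\times2$ idea of [1, 2]. Choose $\beta_i\in[\frac12,1]$ with $\beta_i<\Theta$ and $\beta_i\to1$. If $\Theta>1$, take $\beta_i=1$ for all $i$.

We define inductively disjoint finite intervals of indices $J_i$, real numbers $\lambda_i\notin\operatorname{spec}A$, and operators $B_i$ on $\mathcal H_i=\operatorname{span}\{\psi_k:k\in J_i\}$. Here $\psi_k$ is a unit eigenvector for $\mu_k$.

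*Choice of the block.* Take $L$ beyond all earlier blocks and all multiple eigenvalues, so large that
$$\sum_{k\ge L}\frac{\omega_k^2}{|\lambda_j-\mu_k|}<\frac12\qquad(j<i).\tag{16}$$
Fix $\eta>0$ with $\beta_i+2\eta<\Theta$. Choose $n\ge L$ such that $\theta_n>\beta_i+2\eta$ and the terms $k<L$ contribute less than $\eta$ to $S$ on the gap $(\mu_n,\mu_{n+1})$. By (1), there is $L'>n$ such that the terms $k>L'$ also contribute less than $\eta$ there. With $J_i=\{L,\dots,L'\}$,
$$S_i(t):=\sum_{k\in J_i}\frac{\omega_k^2}{|t-\mu_k|}>\beta_i\qquad(\mu_n<t<\mu_{n+1}).$$
On this gap $S_i$ is strictly convex and tends to infinity at both ends. It therefore has exactly one critical point $\tau$.

*Choice of the perturbation.* For $\lambda\ne\tau$ in the gap, put
$$v=\sum_{k\in J_i}\omega_k\psi_k,\qquad u=\sum_{k\in J_i}\operatorname{sgn}(\lambda-\mu_k)\,\omega_k\psi_k,\qquad B_i=\frac{\langle\cdot,v\rangle u}{S_i(\lambda)}.$$
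The vectors $x=R(\lambda)u$ and $x'=R(\lambda)v$ satisfy $\langle x,v\rangle=\langle x',u\rangle=S_i(\lambda)$. Hence
$$(A+B_i)x=\lambda x,\qquad(A+B_i^*)x'=\lambda x'.$$
Moreover,
$$\langle x,x'\rangle=-S_i'(\lambda)\ne0,\qquad\|x\|\|x'\|=\sum_{k\in J_i}\frac{\omega_k^2}{(\lambda-\mu_k)^2}.$$
The eigenvalue $\lambda$ of this block is geometrically simple because $B_i$ has rank one. It is algebraically simple because $\langle x,x'\rangle\ne0$.

Since $S_i'(\tau)=0$, we can choose $\lambda=\lambda_i$ outside the spectra of the earlier blocks and so close to $\tau$ that the corresponding vectors satisfy
$$\frac{\|x_i\|\|x_i'\|}{|\langle x_i,x_i'\rangle|}\ge i.\tag{17}$$
For $j<i$, (16) gives $|\langle R(\lambda_j)u,v\rangle|<\frac12<S_i(\lambda_i)$. So no earlier $\lambda_j$ is an eigenvalue of the new block.

*Conclusion.* Extend each $B_i$ by zero and put $b(f,g)=\sum_i\langle B_if,g\rangle$. Then $b\in\mathcal B(\tilde\omega)$, where $\tilde\omega_k=\beta_i^{-1/2}\omega_k$ on $J_i$ and $\tilde\omega_k=\omega_k$ elsewhere. We have $\tilde\omega_k/\omega_k\to1$, and $\tilde\omega=\omega$ if $\Theta>1$.

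The operator $T$ is the orthogonal sum of the blocks and the remaining part of $A$. Each $\lambda_i$ is therefore an algebraically simple eigenvalue of $T$, and $x_i'$ is orthogonal to all root vectors for other eigenvalues.

Any basis of root vectors must then contain a multiple of $x_i$, with coordinate projection $\langle\cdot,x_i'\rangle x_i/\langle x_i,x_i'\rangle$. By (17) these projections are not uniformly bounded, which is impossible for a Schauder basis. ∎

## 7. Proof of Theorem C

By Theorem B, it suffices to prove that $\liminf_{t\to\infty}S(t)=0$. For $X=2^j$, put
$$K_j=\{k:X/2<\mu_k\le4X\},\qquad\varepsilon_j=X^{-1}\sum_{k\in K_j}\omega_k^2,\qquad N_j=2+N(4X).$$
By (1), $\sum\varepsilon_j<\infty$. Since $\sum1/\log(12N_j)=\infty$, it follows that
$$\liminf_{j\to\infty}\varepsilon_j\log(12N_j)=0.$$

Remove from $[X,2X]$ all points within $X/(4N_j)$ of some $\mu_k$ with $k\in K_j$. The remaining set $Z$ has measure at least $X/2$, and
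$$\int_Z\frac{dt}{|t-\mu_k|}\le2\log(12N_j)\qquad(k\in K_j).$$
By averaging, some $t\in Z$ satisfies
$$\sum_{k\in K_j}\frac{\omega_k^2}{|t-\mu_k|}\le4\varepsilon_j\log(12N_j).$$
For $k\notin K_j$ we have $|t-\mu_k|\ge(t+\mu_k)/3$. Hence
$$S(t)\le4\varepsilon_j\log(12N_j)+3\sum_k\frac{\omega_k^2}{2^j+\mu_k}.$$
The last sum tends to zero by (1), which proves the claim. ∎

## 8. Proof of Theorem D

Let $t_n$ be the gap midpoints and $g_n=\operatorname{dist}(t_n,\operatorname{spec}A)$. For the oscillator, $g_n=1$. For the sphere, the eigenvalues $n(n+d-1)$ give $g_n=n+d/2$ and $t_n\le g_n^2$.

**The resolvent estimate.** Write $2^*=2d/(d-2)$ and $2_*=2d/(d+2)$. We use the known bound
$$\|R(t_n+iy)\|_{L^{2_*}\to L^{2^*}}\le C\qquad(|y|\ge g_n).\tag{18}$$

On a closed Riemannian manifold of dimension $d\ge3$, Dos Santos Ferreira, Kenig and Salo [9] proved that $\|(z+\Delta)^{-1}\|_{L^{2_*}\to L^{2^*}}\le C_\delta$ whenever $|\operatorname{Im}\sqrt z|\ge\delta>0$. For the sphere, the points in (18) satisfy $|z|\le2y^2$. So $|\operatorname{Im}\sqrt z|\ge|y|/(2|z|^{1/2})\ge8^{-1/2}$, and (18) follows.

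For the oscillator, (18) goes back to Escauriaza and Vega. Here is a short derivation. Mehler's formula gives $\|e^{-isA}\|_{L^1\to L^\infty}\le C|s|^{-d/2}$ for $0<|s|\le1$. By Keel–Tao [10], the homogeneous estimate $L^2\to L^2_sL^{2^*}_x$, its dual, and the retarded estimate $L^2_sL^{2_*}_x\to L^2_sL^{2^*}_x$ then hold on unit time intervals.

For $y=\operatorname{Im}z\ge1$ and $f\in L^2\cap L^{2_*}$, take the $L^2((-1,0);L^{2^*})$ norm of
$$e^{-izs}R(z)f=-i\int_{-\infty}^se^{-i(s-s')A}e^{-izs'}f\,ds'.$$
Split the integral into unit intervals and divide by $\|e^{ys}\|_{L^2(-1,0)}$. This gives $\|R(z)f\|_{2^*}\le C\sum_{m\ge0}e^{-my}\|f\|_{2_*}$. The case $y\le-1$ follows by duality.

**Smallness at high energy.** Let $G_0=|V_1|^{1/2}\in L^d$. By Sobolev's inequality and truncation, $\|G_0f\|^2$ has $a$-bound zero. We claim that
$$\sup_{y\in\mathbb R}\Big(\|G_0R(t_n+iy)G_0\|+\|G_0R(t_n+iy)\|\Big)\longrightarrow0.\tag{19}$$

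First let $\chi$ be bounded with compact support. We show that $\sup_y\|\chi R(t_n+iy)\|\to0$. On the sphere this follows from $g_n\to\infty$.

For the oscillator, let $\Pi_k$ project onto the span of the Hermite products $h_\alpha$ with $|\alpha|=k$. Split $f\in\operatorname{Ran}\Pi_k$ orthogonally as $f_1+\dots+f_d$, where $f_i$ involves only indices with $\alpha_i\ge k/d$. These $h_\alpha$ remain orthogonal on a slab $|x_i|\le L$, because the other $d-1$ indices determine $\alpha$. If $\operatorname{supp}\chi\subset[-L,L]^d$, it follows that
$$\|\chi\Pi_k\|\le\sqrt d\,\|\chi\|_\infty\sup_{m\ge k/d}\|h_m\|_{L^2(-L,L)}\longrightarrow0,$$
by the classical bound $\|h_m\|_\infty=O(m^{-1/12})$. Consequently
$$\|\chi R(t_n+iy)\|^2\le\sum_k\frac{\|\chi\Pi_k\|^2}{|t_n-(2k+d)|^2}\longrightarrow0.$$

Now approximate $G_0$ in $L^d$ by such functions $\chi$. For $z=t_n+iy$ with $|y|\ge g_n$, Hölder's inequality and (18) give
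$$\|G_0R(z)G_0-\chi R(z)\chi\|\le C\|G_0-\chi\|_d\,(\|G_0\|_d+\|\chi\|_d).$$
Together with (13), this proves (19) in the range $|y|\ge g_n$.

For $w=t_n+iy$ with $|y|<g_n$, compare with the nearer of the points $z=t_n\pm ig_n$. By (14), $\|G_0R(w)G_0\|\le3\|G_0R(z)G_0\|$. By the resolvent identity, $\|G_0R(w)\|\le2\|G_0R(z)\|$. This proves (19).

**Conclusion.** Put $c=\|V_2\|_\infty<1$ and $G=G_0+\sqrt c$. Then $|V|\le G^2$, so $|\int Vf\bar g|\le\|Gf\|\|Gg\|$. By (19) and $\|R(t_n+iy)\|\le1$,
$$\limsup_{n\to\infty}\ \sup_y\|GR(t_n+iy)G^*\|\le c<1.$$
Theorem B, case (H), applies after discarding finitely many $t_n$. ∎
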